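\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\exc}{exc}

\title[Fluctuations of representations: a short proof]{Fluctuations of representations \\ of the unitary groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

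\begin{document}

\begin{abstract}
Collins and \'Sniady compared two random matrices attached to a representation of the unitary group $U(n)$, a classical one and one with non-commutative entries. They proved that, after rescaling by $\varepsilon_n=o(1/n)$, the two have the same asymptotics in the sense of higher order free probability. We give a short proof of this theorem. The cumulants of the traces and the cumulants of the entries are read from two restrictions of a single power series, and an equation obtained from the chain rule shows that either restriction controls the whole series. No genus expansion and no estimates of commutators are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representations of large unitary groups}
Combinatorial rules decompose tensor products and restrictions of representations of $U(n)$ exactly, but for large $n$ it is hard to see from them what a typical irreducible component looks like. Biane \cite{Bia95} showed that free probability answers this question when the highest weights grow faster than any power of $n$. Collins and \'Sniady \cite{CS09} needed only superlinear growth, and they proved that \emph{representations and random matrices have the same fluctuations of all orders}, as measured by the higher order free probability of \cite{CMSS07}.

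Later work turned to other scalings. Bufetov and Gorin \cite{BG15,BG18,BG19} obtained laws of large numbers and central limit theorems for weights of linear growth. Collins, Novak and \'Sniady \cite{CNS18} proved asymptotic freeness and a law of large numbers in every semiclassical scaling. These theorems do not identify the limits of order three and higher, and the only proof of the full theorem of \cite{CS09} known to us is the original one.

In this paper we give a simpler proof. The rest of this section fixes the notation, states the theorem and describes the method.

\subsection{Representations and shifted weights}
All representations are finite-dimensional; see \cite{FH91} for the standard facts about them. A representation $\rho$ of $U(n)$ on a space $V$ extends holomorphically to $GL_n(\C)$, and $\dot\rho:\M_n(\C)\to\End(V)$ denotes its differential at the identity. The irreducible representation with highest weight $\lambda$ is denoted by $\rho_l$, where $l_i=\lambda_i+n-i$ is the \emph{shifted highest weight}. We write $\tr=\frac1n\Tr$ for the normalized trace of $n\times n$ matrices, $\tr_V$ for the normalized trace on $\End(V)$, and $e_{ij}$ for the matrix units.

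\subsection{The na\"ive random matrix}
Given $\rho$, pick $l$ at random, with probability proportional to the dimension of the $\rho_l$-isotypic component of $V$. Let $U$ be an independent Haar unitary matrix. The \emph{na\"ive random matrix} of $\rho$ is
\[ X(\rho):=U\diag(l_1,\dots,l_n)\,U^{-1}. \]

\subsection{The natural random matrix}
The \emph{natural random matrix} of $\rho$ is
\[ Y(\rho):=\big(\dot\rho(e_{ij})\big)_{1\le i,j\le n}\in\M_n\big(\End(V)\big). \]
Its entries are non-commutative random variables with respect to the expectation $\E=\tr_V$. This matrix goes back to Perelomov and Popov and to Biane; see \cite{CNS18} for its history.

\subsection{The main result}

\begin{theorem}[Collins and \'Sniady \cite{CS09}]
\label{thm:intro}
Let $\rho_n$ be a representation of $U(n)$ for each $n$, and let $\varepsilon_n=o(1/n)$ be real numbers. If one of the sequences $\big(\varepsilon_nY(\rho_n)\big)$ and $\big(\varepsilon_nX(\rho_n)\big)$ converges in the sense of higher order free probability, then both do, and they have the same limit.
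\end{theorem}

Convergence may refer either to the traces of powers or to the entries. Both notions are recalled in Section~\ref{subsec:convergence}, and their equivalence is part of the claim. The precise statement is Theorem~\ref{thm:main}.

\subsection{Applications of the main result}
The method also gives a quick derivation of the comparison, made in \cite{CS09}, between operations on representations and on random matrices.

\begin{corollary}
\label{cor:applications}
Let $\varepsilon_n=o(1/n)$, and suppose that $X_n=\varepsilon_nX(\rho_n)$ and $X_n'=\varepsilon_nX(\rho_n')$ converge in the sense of higher order free probability.
\begin{enumerate}[label=(\roman*)]
\item If $X_n$ and $X'_n$ are independent, then $\varepsilon_nX(\rho_n\otimes\rho'_n)$ and $X_n+X'_n$ converge to the same limit.
\item If $m_n\le n$ and $m_n/n$ has a positive limit, then $\varepsilon_nX(\rho_n|_{U(m_n)})$ and the upper-left $m_n\times m_n$ corner of $X_n$ converge to the same limit.
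\end{enumerate}
\end{corollary}

\subsection{Elements of proof}

\subsubsection{One series with two restrictions}
To each of the two matrices we attach a power series $F(t,x)$ in two families of variables. By construction, $F(t,0)$ generates the cumulants of the traces. The other restriction, $f(x)=F(0,x)$, is the rescaled logarithm of the Laplace transform for $X$, and of the character for $Y$. The proof has three steps.
\begin{enumerate}[label=\arabic*.]
\item Evaluating $f$ at one nilpotent matrix gives the cumulants of the entries exactly (Proposition~\ref{prop:micro}).
\item The chain rule gives a differential equation for $F$ whose leading part is $\partial F/\partial t_p=p\,\partial F/\partial x_p$. It can be solved starting from $t=0$ or from $x=0$, so one restriction converges if and only if the other does (Proposition~\ref{prop:macro}).
\item By the character formula, the series $f$ of the two matrices differ by terms divisible by $n\varepsilon_n$ (Proposition~\ref{prop:comparison}).
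\end{enumerate}
The first two steps treat both matrices at once. Non-commutativity enters them only through a parameter $\theta$, equal to $n\varepsilon_n$ for $Y$ and to $0$ for $X$.

\subsubsection{Comparison with the original proof}
The proof in \cite{CS09} uses Schur--Weyl duality to expand the cumulants of traces over partitioned permutations, and bounds the terms by a triangle inequality from \cite{CMSS07}. It inverts this expansion by an induction interleaved with estimates of commutators. It then compares the spectra of $X$ and $Y$ by means of the eigenvalues of the higher Casimir elements, a filtration on symmetric polynomials, and the Leonov--Shiryaev formula.

None of these tools is used here. Beyond basic facts on representations and symmetric polynomials we quote one result, the classical character formula \eqref{eq:kirillov}. It is an identity at fixed $n$, it is used only in the third step, and it takes the place of the Casimir eigenvalue formula quoted in \cite{CS09}.

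\subsubsection{Ideas taken from earlier work}
The work closest in method is that of Bufetov and Gorin \cite{BG15,BG18,BG19}. They apply invariant differential operators to a character and express the result through the derivatives of its logarithm. In \cite{BG19}, as in \cite{CS09}, the converse implication comes from a small perturbation of an invertible linear system, and ours does too. Their operators act on the eigenvalues and have Vandermonde denominators. We differentiate in the matrix entries instead, using the calculus of trace polynomials found, for example, in \cite{Ceb13,DHK13}.

The link between the logarithm of the Laplace transform and free cumulants is known from \cite{Col03,CMSS07}, and generating series for all orders are studied in \cite{BCGLS21}. Novak \cite{Nov15} combined \eqref{eq:kirillov} with expansions in power sums to study lozenge tilings. What we add is the closed equation \eqref{eq:pde} for the joint series, valid for both matrices, and the exact formula \eqref{eq:micro} for the non-commutative cumulants.

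\subsection{Organization of the paper}
Section~\ref{sec:probability} recalls the definitions. Section~\ref{sec:series} contains the first two steps of the proof, and Section~\ref{sec:representations} contains the third step and the conclusion. Corollary~\ref{cor:applications} is proved in Section~\ref{sec:applications}.

\section{Non-commutative probability}
\label{sec:probability}

\subsection{Cumulants}
Consider a unital complex algebra with a linear functional $\E$ such that $\E1=1$. The \emph{(tensor) cumulants} are the multilinear functionals defined by
\[ \E(z_1\cdots z_r)=\sum_{\V}\prod_{S\in\V}\cum(z_i:i\in S). \]
Here $\V$ runs over the partitions of $[r]=\{1,\dots,r\}$, and the arguments are listed in increasing order of $i$. Let $s_1,\dots,s_r$ be commuting scalar variables with $s_i^2=0$, and put $s_S=\prod_{i\in S}s_i$. Then the definition reads
\begin{equation}
\label{eq:cumulants}
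\log\E\big[(1+s_1z_1)\cdots(1+s_rz_r)\big]=\sum_{\emptyset\ne S\subseteq[r]}\cum(z_i:i\in S)\,s_S.
\end{equation}
For commuting $z_i$ these are the classical cumulants, that is, the derivatives of $\log\E\exp\sum_it_iz_i$ at $t=0$.

\subsection{Convergence in the sense of higher order free probability}
\label{subsec:convergence}
Let $Z$ be an $n\times n$ matrix over such an algebra. Its \emph{macroscopic} quantities are
\[ M_{p_1,\dots,p_m}:=n^{2m-2}\cum(\tr Z^{p_1},\dots,\tr Z^{p_m}),\qquad p_1,\dots,p_m\ge1. \]
Its \emph{microscopic} quantities are
\[ K_{(\V,\pi)}:=n^{r+\#\pi-2\#\V}\prod_{S\in\V}\cum(Z_{i\pi(i)}:i\in S). \]
Here $r\le n$, $\pi$ is a permutation of $[r]$ with $\#\pi$ cycles, and $\V$ is a partition of $[r]$ into $\#\V$ blocks, each a union of cycles of $\pi$. Following \cite{CS09}, a sequence of matrices \emph{converges in the macroscopic sense} if all $M_{p_1,\dots,p_m}$ have finite limits as $n\to\infty$, and \emph{in the microscopic sense} if all $K_{(\V,\pi)}$ do.

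For the matrices considered below, a simultaneous permutation of the rows and columns preserves the joint moments of the entries. For $Y(\rho)$, this is because it conjugates all entries by the image under $\rho$ of a permutation matrix. Hence
\begin{equation}
\label{eq:multiplicative}
K_{(\V,\pi)}=\prod_{S\in\V}K_{\pi|_S},\qquad
K_\pi:=n^{r+\#\pi-2}\cum(Z_{1\pi(1)},\dots,Z_{r\pi(r)}),
\end{equation}
where each block $S$ is relabeled increasingly by $1,\dots,|S|$. It is therefore enough to study the numbers $K_\pi$.

\section{Unitarily invariant matrices and their generating series}
\label{sec:series}

\subsection{Two exponentials}
Let $A$ be an $n\times n$ matrix of commuting indeterminates. Throughout this section, a matrix $Z$, a number $\theta$ and a formal power series $\Ex(A)$ with constant term $1$ are given in one of two ways.
\begin{enumerate}
\item[(C)] $Z$ is a classical random matrix with all moments finite, whose law is invariant under unitary conjugation. We put
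\[ \theta:=0,\qquad \Ex(A):=\exp(n\Tr AZ). \]
\item[(R)] $Z=\varepsilon Y(\rho)$ for a representation $\rho$ and a real number $\varepsilon$. We put
\[ \theta:=n\varepsilon,\qquad \Ex(A):=\rho(1+\theta A^T). \]
\end{enumerate}
Let $D_{ij}$ be the derivation of power series in the entries of $A$ determined by
\[ D_{ij}A=\tfrac1n\,e_{ji}(1+\theta A). \]

\begin{lemma}
\label{lem:exponential}
We have $D_{ij}\Ex=\Ex Z_{ij}$. The traces $\tr Z^p$ commute with $\Ex$ and with each other. If $W$ is a polynomial in these traces, then $\E[W\Ex(A)]$ is invariant under unitary conjugation of $A$.
\end{lemma}

\begin{proof}
Case (C) is immediate. In case (R), the matrix $g=1+\theta A^T$ satisfies $D_{ij}g=\varepsilon ge_{ij}$, so $D_{ij}\rho(g)=\rho(g)Z_{ij}$. For $h\in GL_n(\C)$ we have
\[ \rho(h)Z_{ij}\rho(h)^{-1}=\varepsilon\dot\rho(he_{ij}h^{-1})=\big(h^TZ(h^T)^{-1}\big)_{ij}. \]
So $\tr Z^p$ commutes with every $\rho(h)$, and hence with $\Ex$ and with all entries of $Z$. Finally, conjugating $A$ by a unitary matrix $U$ conjugates $W\Ex(A)$ by $\rho(\bar U)$, which does not change $\tr_V$.
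\end{proof}

\subsection{The generating series}
A unitarily invariant polynomial in the entries of $A$ is determined by its values on hermitian matrices, hence by its restriction to diagonal matrices, which is a symmetric polynomial. It is therefore a polynomial in $\tr A,\dots,\tr A^n$ in exactly one way. By Lemma~\ref{lem:exponential}, there is a unique formal series $F(t,x)$ in $t_1,t_2,\dots$ and $x_1,\dots,x_n$ such that, on substituting $x_k=\tr A^k$,
\begin{equation}
\label{eq:F}
F=\frac1{n^2}\log\E\big[W\Ex(A)\big],\qquad W:=\exp\Big(n^2\sum_{p\ge1}t_p\tr Z^p\Big).
\end{equation}
We put $f(x):=F(0,x)$. Setting $A=0$ gives
\begin{equation}
\label{eq:macro}
M_{p_1,\dots,p_m}=\frac{\partial^mF}{\partial t_{p_1}\cdots\partial t_{p_m}}(0,0).
\end{equation}

We regard $F$ as a series in all the variables $t_k,x_k$ with $k\ge1$, and write
\[ x_0:=1,\qquad \partial_k:=k\frac{\partial}{\partial x_k}. \]
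Give $t_k$ and $x_k$ the \emph{weight} $k$. Then $F=\sum_{d\ge1}F_d$, where $F_d$ lies in the finite-dimensional space $\mathcal P_d$ of polynomials homogeneous of weight $d$. For $d\le n$ the substitution $x_k=\tr A^k$ is injective on $\mathcal P_d$. So an identity that holds after this substitution holds before it in all weights up to $n$.

When a matrix $Z$ is given for every $n$, we leave the dependence on $n$ implicit. Convergence of series always means convergence of each coefficient.

\subsection{Microscopic quantities}
For a cycle $C$ of a permutation $\pi$, let $\exc C$ be the number of $i\in C$ with $\pi(i)>i$. Note that $\exc C<|C|$.

\begin{proposition}
\label{prop:micro}
For a permutation $\pi$ of $[r]$ with $r\le n$,
\begin{equation}
\label{eq:micro}
K_\pi=\Big(\prod_C\partial_C\Big)f\,\Big|_{x=0},\qquad
\partial_C:=\sum_{j=0}^{\exc C}\binom{\exc C}{j}\theta^j\,\partial_{|C|-j},
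\end{equation}
where $C$ runs over the cycles of $\pi$. Consequently, if $\theta$ converges as $n\to\infty$, then $Z$ converges in the microscopic sense if and only if $f$ converges.
\end{proposition}

\begin{proof}
With $s_i$ as in \eqref{eq:cumulants}, put $b_i=s_ie_{i\pi(i)}$ and
\[ B:=\sum_{q\ge1}\theta^{q-1}\sum_{i_1<\dots<i_q}b_{i_1}\cdots b_{i_q}. \]
In case (C) we have $B=b_1+\dots+b_r$. In case (R) we use the factorization $1+\theta B=(1+\theta b_1)\cdots(1+\theta b_r)$ and the multiplicativity of $\rho$. In both cases
\[ \Ex(B^T)=(1+ns_1Z_{1\pi(1)})\cdots(1+ns_rZ_{r\pi(r)}). \]
By \eqref{eq:cumulants} and \eqref{eq:F}, $K_\pi$ is thus the coefficient of $s_1\cdots s_r$ in
\[ n^{\#\pi}f(\tr B,\tr B^2,\dots). \]

The matrix $B^k$ is the sum of the words $\theta^{q-k}b_{i_1}\cdots b_{i_q}$, each counted once for every way of cutting it into $k$ nonempty increasing runs. A word has nonzero trace only if it goes exactly once around a cycle $C$. Such a cut word is specified by the $|C|-k$ steps $i\to\pi(i)$ of $C$ that are left uncut, all of which must satisfy $\pi(i)>i$, and by which of the $k$ runs comes first. Hence
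\[ \tr B^k=\frac kn\sum_{C:\,|C|\ge k}\binom{\exc C}{|C|-k}\theta^{|C|-k}s_C. \]
Since $s_C^2=0$, Taylor's formula gives
\[ f(\tr B,\tr B^2,\dots)=\prod_C\Big(1+\frac{s_C}{n}\,\partial_C\Big)f\,\Big|_{x=0}, \]
and \eqref{eq:micro} follows.

If $\pi$ has cycle lengths $p_1,\dots,p_m$, then \eqref{eq:micro} is a fixed nonzero multiple of the coefficient of $x_{p_1}\cdots x_{p_m}$ in $f$, plus a fixed polynomial in $\theta$ and in coefficients of smaller weight. The last claim follows by induction on the weight.
\end{proof}

\subsection{The differential equation}
Let $a$ be one more variable, of weight $1$, which stands for the matrix $A$. On series in $a,t,x$ define
\[ \tau(a^m):=x_m,\qquad \Delta(a^m):=\sum_{u=0}^{m-1}x_u\,a^{m-1-u},\qquad \nabla:=\sum_{k\ge1}a^{k-1}\partial_k, \]
where $\tau$ and $\Delta$ are extended linearly over the series in $t,x$. The map $\tau$ preserves the weight, while $\Delta$ and $\nabla$ lower it by one. Put
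\[ \D H:=(1+\theta a)\big(\Delta H+n^{-2}\nabla H+(\nabla F)H\big). \]

\begin{lemma}
\label{lem:pde}
For every $p\ge1$, in all weights up to $n$,
\begin{equation}
\label{eq:pde}
\frac{\partial F}{\partial t_p}=\tau(\D^p1).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $a=A$ and $x_k=\tr A^k$. Each series $H$ becomes a matrix, and $\tau$ becomes $\tr$. The definition of $D_{ij}$ gives
\begin{align*}
D_{ij}\tr A^k&=\frac k{n^2}\big[(1+\theta A)A^{k-1}\big]_{ij},\\
\sum_jD_{ij}(A^m)_{jh}&=\frac1n\sum_{u=0}^{m-1}\sum_j(A^u)_{jj}\big[(1+\theta A)A^{m-1-u}\big]_{ih}\\
&=\big[(1+\theta a)\Delta(a^m)\big]_{ih}.
\end{align*}
Let $\Phi=e^{n^2F}=\E[W\Ex]$. By these two formulas, the chain rule and the Leibniz rule,
\[ \sum_jD_{ij}(\Phi H_{jh})=\Phi\,(\D H)_{ih}. \]
Since $D_{ij}\Ex=\Ex Z_{ij}$, induction on $p\ge0$ gives
\[ \Phi\,(\D^p1)_{ih}=\E\big[W\Ex\,(Z^p)_{ih}\big]. \]
Taking the normalized trace, we obtain
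\[ \Phi\,\tau(\D^p1)=\E[W\Ex\tr Z^p]=\frac1{n^2}\frac{\partial\Phi}{\partial t_p}=\Phi\,\frac{\partial F}{\partial t_p}.\qedhere \]
\end{proof}

\subsection{Passing between macroscopic and microscopic quantities}

\begin{proposition}
\label{prop:macro}
Suppose that $\theta$ converges as $n\to\infty$, and that one of the restrictions $F(t,0)$ and $F(0,x)$ converges. Then $F$ converges. Its limit depends only on the limits of $\theta$ and of that restriction, and not on whether we are in case (C) or (R).
\end{proposition}

\begin{proof}
We prove the claim for $F_d$ by induction on $d$. Let $1\le p\le d\le n$, and expand $\D^p1$ using $F=\sum_cF_c$. Each application of $\D$ lowers the weight by one, and then raises it by $c$ if the factor $\nabla F_c$ is chosen, and by one more if the factor $\theta a$ is chosen. In a term of weight $d-p$ these increments add up to $d$. So no $F_c$ with $c>d$ occurs, and a term containing $F_d$ has no other increment. Since $\Delta1=\nabla1=0$, in such a term $\nabla F_d$ is chosen first. The part of \eqref{eq:pde} of weight $d-p$ therefore reads
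\begin{equation}
\label{eq:linear}
\frac{\partial F_d}{\partial t_p}-\tau(\Delta+n^{-2}\nabla)^{p-1}\nabla F_d=R_{p,d}(\theta,n^{-2},F_1,\dots,F_{d-1}),
\end{equation}
where $R_{p,d}$ is a polynomial map that depends only on $p$ and $d$.

Let $L_n$ be the linear map on $\mathcal P_d$ whose components are the $d$ operators on the left of \eqref{eq:linear} and the chosen restriction. By the hypothesis and by induction, $L_nF_d$ converges, and its limit depends only on the stated data. Also $L_n\to L$, where $L$ is obtained by replacing $n^{-2}$ with $0$. It suffices to show that $L$ is injective. Indeed, if $N$ is a left inverse of $L$, then $NL_n$ tends to the identity, so that
\[ F_d=(NL_n)^{-1}N(L_nF_d)\longrightarrow N\big(\lim L_nF_d\big). \]

Suppose that $LG=0$ with $G\ne0$. Let $G_*$ be the nonzero homogeneous part of $G$ of lowest \emph{ordinary} degree, in which every variable counts as $1$. At $x_1=x_2=\dots=0$, the map $\Delta$ sends $1$ to $0$ and $a^m$ to $a^{m-1}$ for $m\ge1$, while $\tau$ takes the coefficient of $a^0$. Hence
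\[ \tau\Delta^{p-1}\nabla=\partial_p+\sum_kc_{pk}(x)\,\partial_k \]
for some polynomials $c_{pk}$ without constant term. The terms of lowest degree in $LG=0$ now give
\[ \frac{\partial G_*}{\partial t_p}=p\,\frac{\partial G_*}{\partial x_p}\qquad(1\le p\le d). \]
So $G_*$ is a polynomial in the sums $x_p+pt_p$. It also vanishes on $x=0$ or on $t=0$, because $G$ does. Hence $G_*=0$, a contradiction.
\end{proof}

\section{Representations and random matrices}
\label{sec:representations}

\subsection{The character formula}
For $A=\diag(\alpha_1,\dots,\alpha_n)$ and the irreducible representation $\rho_l$ on a space $V$,
\begin{equation}
\label{eq:kirillov}
\int_{U(n)}e^{\Tr(AU\diag(l)U^{-1})}\,dU=\tr_V\rho_l(e^A)\,\prod_{i<j}\frac{e^{\alpha_i}-e^{\alpha_j}}{\alpha_i-\alpha_j}.
\end{equation}
This is Kirillov's character formula for $U(n)$ \cite{Kir04}. Both sides are equal to
\[ \det\big(e^{\alpha_il_j}\big)\prod_{i<j}\frac{j-i}{(\alpha_i-\alpha_j)(l_i-l_j)}, \]
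the left by the Harish-Chandra--Itzykson--Zuber integral \cite{HC57,IZ80}, and the right by Weyl's character and dimension formulas.

\begin{proposition}
\label{prop:comparison}
Let $f^X$ and $f^Y$ be the series $f$ of $\varepsilon_nX(\rho_n)$ and of $\varepsilon_nY(\rho_n)$, and suppose that $\theta=n\varepsilon_n$ converges. Then $f^X$ converges if and only if $f^Y$ does. If $\theta\to0$, their limits are equal.
\end{proposition}

\begin{proof}
The product in \eqref{eq:kirillov} does not depend on $l$, and the average of the normalized characters of $\rho_l$ over the random weight $l$ is the normalized character of $\rho_n$. We average \eqref{eq:kirillov}, replace $A$ by $\theta A$, and apply $n^{-2}\log$. The left side becomes $f^X(x)$. Since $e^{\theta A}=1+\theta(A+\theta A^2/2!+\cdots)$, the character becomes $f^Y(x')$, where
\[ x'_k=\tau\Big(\big(a+\tfrac{\theta}{2!}a^2+\tfrac{\theta^2}{3!}a^3+\cdots\big)^k\Big)=x_k+\tfrac{k\theta}2x_{k+1}+\cdots. \]
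For the product, expand $\log\frac{e^y-e^z}{y-z}=\sum_{u+v\ge1}\gamma_{uv}y^uz^v$. This series is symmetric and equals $y$ when $z=y$. Writing $\sum_{i<j}=\frac12\sum_{i,j}-\frac12\sum_{i=j}$, we get, in all weights up to $n$,
\begin{equation}
\label{eq:comparison}
f^X(x)=f^Y(x')+\frac12\sum_{u+v\ge1}\gamma_{uv}\,\theta^{u+v}x_ux_v-\frac{\theta}{2n}\,x_1.
\end{equation}
Thus, for $n\ge d$, the part of $f^X-f^Y$ of weight $d$ is $\theta$ times a fixed polynomial function of $\theta$, $1/n$ and the coefficients of $f^Y$ of weight less than $d$. Both claims follow by induction on $d$.
\end{proof}

\subsection{Proof of the main result}
We now prove Theorem~\ref{thm:intro} in its precise form. The theorem of \cite{CS09} is the case $n\varepsilon_n\to0$. For the equivalence, the same proof allows any finite limit.

\begin{theorem}
\label{thm:main}
Let $\rho_n$ be a representation of $U(n)$ for each $n$, and let $\varepsilon_n$ be real numbers such that $n\varepsilon_n$ has a finite limit. These four conditions are equivalent:
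\begin{enumerate}[label=(\alph*)]
\item $\varepsilon_nY(\rho_n)$ converges in the macroscopic sense;
\item $\varepsilon_nY(\rho_n)$ converges in the microscopic sense;
\item $\varepsilon_nX(\rho_n)$ converges in the macroscopic sense;
\item $\varepsilon_nX(\rho_n)$ converges in the microscopic sense.
\end{enumerate}
If they hold and $\varepsilon_n=o(1/n)$, then each $M_{p_1,\dots,p_m}$ and each $K_{(\V,\pi)}$ has the same limit for the two sequences. In that case the limit of $K_{(\V,\pi)}$ depends only on the conjugacy class of $(\V,\pi)$, that is, it is unchanged by relabeling $[r]$.
\end{theorem}

\begin{proof}
By \eqref{eq:macro}, macroscopic convergence means convergence of $F(t,0)$. By Proposition~\ref{prop:macro}, this is equivalent to convergence of $f=F(0,x)$. By Proposition~\ref{prop:micro}, so is microscopic convergence. Thus (a) and (b) both say that $f^Y$ converges, and (c) and (d) both say that $f^X$ converges. These two statements are equivalent by Proposition~\ref{prop:comparison}.

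Suppose that they hold and that $n\varepsilon_n\to0$. Then $f^X$ and $f^Y$ have a common limit $f_\infty$, and $\theta\to0$ for both sequences. By Proposition~\ref{prop:macro} the two series $F$ have the same limit, and hence so do the numbers $M_{p_1,\dots,p_m}$. If $\pi$ has cycle lengths $p_1,\dots,p_m$, then \eqref{eq:micro} gives, for both sequences,
\[ \lim_{n\to\infty}K_\pi=\partial_{p_1}\cdots\partial_{p_m}f_\infty\big|_{x=0}. \]
This depends only on the cycle type of $\pi$. The claims about $K_{(\V,\pi)}$ follow from \eqref{eq:multiplicative}.
\end{proof}

\begin{remark}
The limits cannot be equal unless $n\varepsilon_n\to0$, because the two values of $M_1$ differ by $\varepsilon_n(n-1)/2$. The limit shapes in the regime $\varepsilon_n=1/n$ are described in \cite{BG15}.
\end{remark}

\section{Applications to tensor products and restrictions}
\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
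By Propositions~\ref{prop:micro} and~\ref{prop:macro}, the series $f$ of $X_n$ and of $X'_n$ converge. By the same propositions, it suffices to show in each part that the series $f$ of the two matrices have a common limit. By Proposition~\ref{prop:comparison}, we may compute this limit for a na\"ive matrix from the corresponding natural one.

(i) Normalized characters multiply under tensor products, and Laplace transforms multiply under independent sums. So $f$ is additive under both operations.

(ii) Sections~\ref{sec:series} and~\ref{sec:representations} apply to any sequence of sizes tending to infinity, in particular to $m=m_n$. Both for the restriction of a representation and for the corner of a matrix, the new exponential at an $m\times m$ matrix $A$ is $\Ex\big(\frac mnA\oplus0\big)$. So, with $\beta=m/n$, both operations replace $f$ by $\beta^{-2}f(\beta^2x_1,\beta^3x_2,\dots)$ in all weights up to $m$.
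\end{proof}

\end{document}
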